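\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varpi}
\newcommand{\br}{\overline{\varrho}}
\newcommand{\bt}{\overline{\vartheta}}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vW}{\mathbf W}
\newcommand{\vn}{\mathbf n}
\newcommand{\vH}{\mathbf H}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tS}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathsf P}
\newcommand{\ee}{\mathsf e}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
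\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Inviscid incompressible limits with unbounded acoustic energy: Sharp thresholds for the Euler--Boussinesq approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mildly stratified Navier--Stokes--Fourier system outside an arbitrary smooth obstacle in $\mathbb R^3$, with Mach number $\ep$, Reynolds number $\ep^{-a}$, $0<a\le 4/3$, and P\'eclet number $\ep^{-b}$, $b>0$. Weak solutions are shown to approach the Euler--Boussinesq flow even if the acoustic part of the data neither converges nor stays bounded. Its $L^2$ norm may grow like $\ep^{-\gamma}$ for any $\gamma<1/2$, and its frequencies may grow like $\log(1/\ep)$. The exponent $1/2$ is optimal in every exterior domain. The logarithm is optimal for some domains.
\end{abstract}

\tableofcontents

\section{Introduction}

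Feireisl and Novotn\'y \cite{FN} derived the Euler--Boussinesq system from weak solutions of the Navier--Stokes--Fourier system in an exterior domain, for ill prepared data that converge strongly in $L^2$. Such data generate sound of bounded energy, which leaves the obstacle during an initial layer. We ask how much sound the limit can tolerate. We keep strong convergence only for the solenoidal velocity and the entropy, and we find the critical growth of the amplitude and of the frequency of the remaining, acoustic, part of the data.

Let $\Omega\subset\mathbb R^3$ be a connected exterior domain with compact $C^\infty$ boundary. The density $\vr$, the velocity $\vu$ and the temperature $\vt$ obey
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla p=\ep^a\Div\tS+\frac1\ep\vr\nabla F,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\ep^b\Div\frac{\mathbf q}{\vt}
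=\frac1\vt\Big(\ep^{2+a}\tS:\nabla\vu-\ep^b\frac{\mathbf q\cdot\nabla\vt}{\vt}\Big).\label{i3}
\end{gather}
Here $p(\vr,\vt)$ is the pressure, $s(\vr,\vt)$ the entropy, and
\[
\tS(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad
\mathbf q=-\kappa(\vt)\nabla\vt .
\]
The Mach, Froude, Reynolds and P\'eclet numbers are thus $\ep$, $\ep^{1/2}$, $\ep^{-a}$ and $\ep^{-b}$. We impose
\begin{equation}\label{i4}
\vu\cdot\vn=[\tS\vn]_{\rm tan}=\nabla\vt\cdot\vn=0\ \text{ on }\partial\Omega,\qquad
(\vr,\vt,\vu)\to(\br,\bt,0)\ \text{ as }|x|\to\infty,
\end{equation}
with constants $\br,\bt>0$. The potential, for instance the gravitational potential of the obstacle, satisfies
\[
F\in C^1(\overline\Omega),\qquad |F|\le C\jx^{-1},\qquad |\nabla F|\le C\jx^{-2},\qquad \jx=(1+|x|^2)^{1/2}.
\]
The initial data are perturbations of the static state $(\br_\ep,\bt)$ described in Section \ref{eq}:
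\begin{equation}\label{i5}
\vr_{0,\ep}=\br_\ep+\ep\vr^{(1)}_{0,\ep},\qquad \vt_{0,\ep}=\bt+\ep\vt^{(1)}_{0,\ep},\qquad \vu(0,\cdot)=\vu_{0,\ep}.
\end{equation}
The target is the \emph{Euler--Boussinesq system}
\begin{equation}\label{EB}
\Div\vv=0,\qquad \partial_t\vv+\vv\cdot\nabla\vv+\nabla\Pi=-\alpha\theta\nabla F,\qquad
\partial_t\theta+\vv\cdot\nabla\theta=\Gamma\,\vv\cdot\nabla F,
\end{equation}
with $\vv\cdot\vn=0$ on $\partial\Omega$ and positive constants $\alpha$, $\Gamma$ given in (\ref{const}).

The inviscid incompressible limit of weak solutions was studied by Masmoudi \cite{Ma} for barotropic flows, and by Feireisl and Novotn\'y \cite{FN13,FN} for the full system. Measure-valued solutions of the Euler equations were treated by Feireisl, Klingenberg and Markfelder \cite{FKM}, and by B\v rezina and M\'acha \cite{BM}, who also obtain (\ref{EB}) in exterior domains. In all these works the acoustic data are bounded and compact in $L^2$. For strong solutions see Isozaki \cite{Is} and Alazard \cite{Al}. The idea that dispersion can compensate for norms of the data that blow up in the limit appears, for strong solutions in the whole space, in Dutrifoy and Hmidi \cite{DH} and, for rotating stratified fluids, in Charve \cite{Ch}. Strichartz estimates were first applied to the low Mach number limit of weak solutions by Desjardins and Grenier \cite{DG}.

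Like \cite{FN}, we use the relative entropy inequality of \cite{FN12,JJN}. For large data, a solution of the linear wave equation is no longer an adequate test function, because its damping and its self-interaction are not small. Both must be built into the test function, and this must be done without creating the high frequencies that the obstacle may trap. Our main observation is that for amplitudes below $\ep^{-1/2}$ the self-interaction matters only very far from the obstacle. There, products of waves of bounded frequency have bounded frequency up to errors smaller than any power of $\ep$.

The paper \cite{FN} states its result for $0<a<10/3$. As explained in Remark \ref{Ra}, the estimate used there yields $a<4/3$ only. We work with $a\le4/3$, and treat larger $a$ only under an additional assumption on the solutions.

Section \ref{v} fixes the framework and Section \ref{m} states the results. The energy bounds are given in Section \ref{b}, and the acoustic wave is constructed in Section \ref{r}. Convergence is proved in Section \ref{c} and optimality in Section \ref{o}.

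\section{Preliminaries, dissipative weak solutions}\label{v}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|=\|\cdot\|_2$. Constants do not depend on $\ep$, which is always assumed small. With $e$ the specific internal energy and $H_\Theta=\vr(e-\Theta s)$, the \emph{relative entropy} is
\begin{gather*}
\E=\int_\Omega\Big(\frac12\vr|\vu-\vU|^2+\frac{\ee}{\ep^2}\Big)dx,\\
\ee=H_\Theta(\vr,\vt)-\partial_\vr H_\Theta(r,\Theta)(\vr-r)-H_\Theta(r,\Theta).
\end{gather*}
A \emph{dissipative weak solution} in the sense of \cite{JJN,FN} satisfies (\ref{i1}), (\ref{i2}) weakly and (\ref{i3}) as an inequality. We use only its following two properties.

\begin{itemize}
\item $\vr\ge0$, $\vt>0$, $\vr-\br_\ep\in L^\infty(0,T;L^2+L^{5/3})$, $\vt-\bt\in L^\infty(0,T;L^2+L^4)$, $\nabla\vt,\nabla\log\vt\in L^2(0,T;L^2)$, and $\vu\in L^2(0,T;W^{1,2})$ with $\vu\cdot\vn=0$.
\item Put $\vw=\vu-\vU$, $D_t=\partial_t+\vU\cdot\nabla$, $\tilde p=p(r,\Theta)$, $\tilde s=s(r,\Theta)$ and
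\[
\mathcal D_1=\tS(\vt,\nabla\vu):\Big(\frac\Theta\vt\nabla\vu-\nabla\vU\Big),\qquad
\mathcal D_2=\kappa(\vt)\Theta\,\nabla\log\vt\cdot\nabla\log\frac\vt\Theta .
\]
Then for a.a. $\tau$ the \emph{relative entropy inequality} holds:
\begin{equation}\label{REI}
\begin{split}
[\E]_0^\tau&+\int_0^\tau\!\!\int_\Omega\big(\ep^a\mathcal D_1+\ep^{b-2}\mathcal D_2\big)
\le-\int_0^\tau\!\!\int_\Omega\vr\vw\cdot\Big(D_t\vU+\frac{\nabla\tilde p}{\ep^2r}-\frac{\nabla F}\ep\Big)\\
&-\int_0^\tau\!\!\int_\Omega\Big(\vr\,\vw\otimes\vw:\nabla\vU+\frac1{\ep^2}\vr(s-\tilde s)\vw\cdot\nabla\Theta\Big)\\
&-\frac1{\ep^2}\int_0^\tau\!\!\int_\Omega\Big((p-\tilde p)\Div\vU+\vr(s-\tilde s)D_t\Theta+\frac{\vr-r}rD_t\tilde p\Big).
\end{split}
\end{equation}
\end{itemize}
This is the inequality of \cite[Section 2]{FN} with the terms regrouped. The test functions are $C^1$, with $r,\Theta$ bounded away from zero and $\vU\cdot\vn=0$. The functions $r-\br_\ep$, $\Theta-\bt$, $\vU$ and their first derivatives belong to $C([0,T];L^2\cap L^\infty)$. This class is reached from compactly supported perturbations of equilibrium by cutting off at infinity. For existence we refer to \cite{JJN}.

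\subsection{Constitutive relations}

The hypotheses are those of \cite{FN,book}. With $z=\vr/\vt^{3/2}$ and $a_R>0$,
\[
p=\vt^{5/2}P(z)+\frac{a_R}3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(z)+a_R\vt^4,\qquad \vr s=\vr S(z)+\frac{4a_R}3\vt^3 .
\]
Here $P\in C^1[0,\infty)\cap C^3(0,\infty)$, $P(0)=0$, $P'>0$, $P(z)z^{-5/3}\to P_\infty>0$ as $z\to\infty$, and
\[
0<\tfrac53P(z)-zP'(z)<Cz,\qquad S'(z)=-\frac32\,\frac{\frac53P(z)-zP'(z)}{z^2},\qquad S(\infty)=0 .
\]
The viscosities are globally Lipschitz with $\mu(\vt)\ge\underline\mu(1+\vt)>0$ and $\eta\ge0$. The conductivity $\kappa\in C^1[0,\infty)$ is comparable to $1+\vt^3$.

Gibbs' relation $\vt\,ds=de+p\,d(1/\vr)$ holds, so $\partial_\vt p=-\vr^2\partial_\vr s$. The derivatives $p_\vr,p_\vt,s_\vt$, taken at $(\br,\bt)$, are positive. We set
\begin{equation}\label{const}
\alpha=\frac{p_\vt}{\br p_\vr},\quad c_p=\bt\Big(s_\vt+\frac{p_\vt^2}{\br^2p_\vr}\Big),\quad
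\Gamma=\frac{\alpha\bt}{c_p},\quad c^2=p_\vr+\frac{p_\vt^2}{\br^2s_\vt},
\end{equation}
and note that $c^{-2}+\alpha\Gamma=1/p_\vr$.

Let $\xi$ and $\zeta$ be the differences between $e+p/\vr-\bt s$, respectively $s$, and their values at $(\br,\bt)$. Then
\begin{equation}\label{gibbs}
\frac{dp}\vr=d\xi-(\vt-\bt)\,d\zeta .
\end{equation}
Near $(\br,\bt)$ the map $(\vr,\vt)\mapsto(\xi,\zeta)$ has a $C^3$ inverse $(\hat\vr,\hat\vt)$, and
\begin{equation}\label{inv}
\hat\vr=\br+\frac{\br}{c^2}\xi-\br\Gamma\zeta+O(\xi^2+\zeta^2),\qquad
\hat\vt=\bt+\Gamma\xi+\frac{\bt}{c_p}\zeta+O(\xi^2+\zeta^2).
\end{equation}

\subsection{Target system and equilibrium}\label{eq}

As in \cite{FN}, a solution of (\ref{EB}) with data $(\vv_0,\theta_0)$ is called \emph{regular} if, for some $k>5/2$,
\[
(\vv,\theta)\in C([0,T];W^{k,2}),\qquad (\partial_t\vv,\nabla\Pi)\in C([0,T];W^{k-1,2}).
\]
In terms of $\varsigma=\frac{c_p}{\bt}\theta-\alpha F$ and $\tilde\Pi=\Pi+\frac{c_p}{2\bt}\theta^2$, the system reads
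\begin{equation}\label{EB2}
\partial_t\varsigma+\vv\cdot\nabla\varsigma=0,\qquad \partial_t\vv+\vv\cdot\nabla\vv-\theta\nabla\varsigma=-\nabla\tilde\Pi .
\end{equation}
The static density solves $\nabla p(\br_\ep,\bt)=\ep\br_\ep\nabla F$ and tends to $\br$ at infinity. Hence
\begin{equation}\label{stat}
\br_\ep=\br+\ep\frac{\br}{p_\vr}F+O(\ep^2F^2).
\end{equation}

\subsection{Acoustic variables}

Let $\vH$ be the Helmholtz projection, $\vH^\perp=\mathrm{Id}-\vH$, and $\Lambda=(-\Delta_N)^{1/2}$, where $\Delta_N$ is the Neumann Laplacian. The operator $\mathcal V=\nabla\Lambda^{-1}$ maps $L^2(\Omega)$ isometrically onto $\vH^\perp[L^2]$. Acoustic states are the pairs
\[
Z=(\vp,\vW)=(\vp,\mathcal V\phi)\in\HH:=L^2(\Omega)\times\vH^\perp[L^2].
\]
Let $\PP_K$ be the projection that applies $1_{[0,K]}(\Lambda)$ to $\vp$ and $\phi$, and let $\HH_K$ be its range. By elliptic regularity, every $Z\in\HH_K$ with $K\ge1$ is smooth, and
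\begin{equation}\label{bern}
\nabla\vp\cdot\vn=\vW\cdot\vn=0\ \text{ on }\partial\Omega,\qquad \|Z\|_{W^{l,2}}\le C_lK^l\|Z\| .
\end{equation}
We split the data (\ref{i5}) by writing
\begin{equation}\label{split}
\vr^{(1)}_{0,\ep}=\frac{\br}{c^2}\vp_{0,\ep}-\br\alpha\theta_{0,\ep},\quad
\vt^{(1)}_{0,\ep}=\Gamma\vp_{0,\ep}+\theta_{0,\ep},\quad
Z_{0,\ep}=(\vp_{0,\ep},\vH^\perp[\vu_{0,\ep}]).
\end{equation}
Thus $\theta_{0,\ep}=\frac{\bt}{c_p}(s_\vr\vr^{(1)}_{0,\ep}+s_\vt\vt^{(1)}_{0,\ep})$, as in \cite{FN}, and $Z_{0,\ep}$ is the \emph{acoustic part} of the data.

\section{Main results}\label{m}

\begin{Theorem}\label{T1}
Let $0<a\le4/3$, $b>0$ and $0\le\gamma<1/2$. There is $c_0=c_0(\Omega,\gamma)>0$ with the following property. Put $K_\ep=c_0\log(1/\ep)$; if $\Omega$ is non-trapping, one may instead put $K_\ep=\ep^{-c_0}$. Let $(\vv,\theta)$ be a regular solution of (\ref{EB}) on $[0,T]$. Assume that
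\begin{gather}
\vr_{0,\ep},\ \vt_{0,\ep}\ \text{take values in a fixed compact subset of }(0,\infty),\label{H1}\\
\vH[\vu_{0,\ep}]\to\vv_0,\qquad \theta_{0,\ep}\to\theta_0\qquad\text{in }L^2(\Omega),\label{H2}\\
\|Z_{0,\ep}\|\le C\ep^{-\gamma},\qquad \|Z_{0,\ep}-\PP_{K_\ep}Z_{0,\ep}\|\to0 .\label{H3}
\end{gather}
Then there are $(\vp_\ep,\vW_\ep)\in C([0,T];\HH)$, tending to zero in $L^2(0,T;W^{2,\infty}(\Omega))$, such that all dissipative weak solutions of (\ref{i1})--(\ref{i5}) satisfy
\begin{equation}\label{m1}
\begin{aligned}
\sqrt{\vr_\ep/\br}\;\vu_\ep-\vv-\vW_\ep&\to0&&\text{in }L^\infty(0,T;L^2(\Omega)),\\
\frac{\vt_\ep-\bt}\ep-\theta-\Gamma\vp_\ep&\to0&&\text{in }L^\infty(0,T;L^2(\Omega)),\\
\frac{\vr_\ep-\br_\ep}\ep+\br\alpha\theta-\frac{\br}{c^2}\vp_\ep&\to0&&\text{in }L^\infty(0,T;L^2+L^{5/3}(\Omega)).
\end{aligned}
\end{equation}
In particular, $\vH[\sqrt{\vr_\ep}\vu_\ep]\to\sqrt{\br}\,\vv$ in $L^\infty(0,T;L^2(\Omega))$, and
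\begin{equation}\label{m2}
\sqrt{\vr_\ep}\,\vu_\ep\to\sqrt{\br}\,\vv,\qquad \frac{\vt_\ep-\bt}\ep\to\theta\qquad\text{in }L^2(0,T;L^2_{\rm loc}(\overline\Omega)).
\end{equation}

If $Z_{0,\ep}$ converges in $L^2$, then (\ref{H3}) is automatic. In that case the limits (\ref{m2}) also hold in $L^\infty_{\rm loc}((0,T];L^2_{\rm loc}(\overline\Omega))$ and weakly-(*) in $L^\infty(0,T;L^2(\Omega))$, and $\vr_\ep-\br=O(\ep)$ in $L^\infty(0,T;L^{5/3}_{\rm loc}(\overline\Omega))$.

All these statements hold for every $a>0$ for solutions satisfying $\vt_\ep^2\le C\vr_\ep$.
\end{Theorem}

For convergent data these are the conclusions of \cite[Theorem 3.1]{FN}, now without $L^\infty$ bounds on $\vr^{(1)}_{0,\ep},\vt^{(1)}_{0,\ep}$ and without regularity of the limit acoustic data. In general, (\ref{H3}) involves no uniform spatial decay. Sound may therefore keep arriving at the obstacle during the whole time interval.

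The next theorem shows that both scales in (\ref{H3}) are the right ones.

\begin{Theorem}\label{T2}
Let $b>0$. In each of the following cases, and for any regular solution of (\ref{EB}), there are data satisfying (\ref{H1}), (\ref{H2}) for which both limits in (\ref{m2}) fail for every family of dissipative weak solutions.
\begin{enumerate}
\item[(i)] The domain $\Omega$ and the number $\lambda>0$ are arbitrary, $0<a\le4/3$, and
\[
\|Z_{0,\ep}\|\le\lambda\ep^{-1/2},\qquad Z_{0,\ep}\in\HH_K\ \text{ with }K\text{ fixed}.
\]
\item[(ii)] The domain $\Omega$ is the one described in Section \ref{o2}, $0<a<4/3$, and
\[
\|Z_{0,\ep}\|\le C\log^6(1/\ep),\qquad Z_{0,\ep}\in\HH_{C\log(1/\ep)} .
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{Ra}
{\rm The restriction on $a$ comes from a single term, here as in \cite[Section 6.4]{FN}. It is the radiative entropy flux on the residual set, where $(\vr_\ep,\vt_\ep)$ is far from $(\br,\bt)$. For bounded data, the uniform bounds of \cite[Section 4.1]{FN} give
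\[
\frac1\ep\int_0^T\!\!\int_\Omega[\vt_\ep^3]_{\rm res}|\vu_\ep|
\le\frac C\ep\big\|[\vt_\ep^3]_{\rm res}\big\|_{L^\infty L^{6/5}}\|\vu_\ep\|_{L^2L^6}
\le C\ep^{-1+5/3-a/2}.
\]
This vanishes for $a<4/3$. The value $10/3$ is what one obtains without the factor $1/\ep$. Those bounds cannot give more. Indeed, take $\vt=\bt$, let $\vr$ vanish on a ball of radius $\ep^{2/3}$, and let $\vu$ be a bump of height $\ep^{-1/3-a/2}$ supported in this ball. All the bounds hold, and the integral is of order $\ep^{2/3-a/2}$. This example is not a solution, so it does not disprove the statement in \cite{FN}. We can neither prove nor disprove unconditional convergence for $a>4/3$.}
\end{Remark}

\section{Uniform bounds}\label{b}

From now on we drop the index $\ep$ from the solutions. We assume (\ref{H1}), and that $\vr^{(1)}_{0,\ep},\vt^{(1)}_{0,\ep},\vu_{0,\ep}$ are $O(\ep^{-1/2})$ in $L^2$. This covers both theorems.

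The \emph{essential} set is $\{\br/2<\vr<2\br,\ \bt/2<\vt<2\bt\}$, and the \emph{residual} set is its complement. For $(r,\Theta)$ close to $(\br,\bt)$, it is known \cite[Proposition 3.2, Lemma 5.1]{book} that
\begin{equation}\label{coer}
C\ee\ge\begin{cases}|\vr-r|^2+|\vt-\Theta|^2&\text{on the essential set},\\
1+\vr^{5/3}+\vt^4+p+\vr s&\text{on the residual set}.\end{cases}
\end{equation}
Conversely, $\ee\le C(|\vr-r|^2+|\vt-\Theta|^2)$ for $(\vr,\vt)$ in a compact subset of $(0,\infty)^2$.

With the test functions $(\br_\ep,\bt,0)$, the right-hand side of (\ref{REI}) vanishes. The corresponding relative entropy thus stays below its initial value, which is $O(1/\ep)$. Hence, for a.a. $t$,
\begin{equation}\label{b1}
\|[\vr-\br_\ep]_{\rm ess}\|^2+\|\vt-\bt\|^2+\int_{\rm res}\big(1+\vr^{5/3}+\vt^4\big)dx\le C\ep .
\end{equation}

Let $\mathbb A_0$ denote the traceless symmetric part of a matrix $\mathbb A$. The generalized Korn inequality \cite[Chapter 10]{book} gives $\|\vw\|_{W^{1,2}}\le C(\|(\nabla\vw)_0\|+\|\vw\|)$. By (\ref{b1}) and Sobolev's inequality, $\|[\vw]_{\rm res}\|\le C\ep^{1/3}\|\vw\|_{W^{1,2}}$. Consequently,
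\begin{equation}\label{korn}
\|\vw\|_{W^{1,2}}^2\le C\big(\|(\nabla\vw)_0\|^2+\E\big).
\end{equation}

\section{Acoustic equation}\label{r}

Define
\[
d_0=\ep^b\frac{\kappa(\bt)\Gamma}{\br\,\bt},\quad d_1=\ep^a\frac{\frac43\mu(\bt)+\eta(\bt)}{\br},\quad d_2=c^2\Gamma d_0,\quad
\beta=\partial_\xi\Big(\frac{\hat\vr}{\partial_\xi\hat\vr}\Big)(0,0),
\]
and
\begin{align*}
\mathcal L_\ep Z&=\Big(\frac{c^2}\ep\Div\vW-d_2\Delta\vp,\ \frac1\ep\nabla\vp-d_1\nabla\Div\vW\Big),\\
\N(Z,Z')&=-\Big(\vW\cdot\nabla\vp'+\beta\vp\Div\vW',\ \frac12\nabla(\vW\cdot\vW')\Big),\\
G&=(-\vv\cdot\nabla F,\ \nabla\tilde\Pi)\in C([0,T];\HH).
\end{align*}
We look for an approximate solution of $\partial_tZ+\mathcal L_\ep Z=G+\N(Z,Z)$. Its dispersion is measured by
\[
|Z|_*=\sum_{j=0}^2\big(\|\nabla^jZ\|_\infty+\|\jx^{-1}\nabla^jZ\|\big)\le C\|Z\|_{W^{4,2}} .
\]
For $Z\in C^1([0,T];\HH_K)$, where $K$ may depend on $\ep$, put
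\[
f=(f_1,\mathbf f_2)=\partial_tZ+\mathcal L_\ep Z,\qquad m(t)=|Z(t)|_*,\qquad \sigma(t)=\|f-G-\N(Z,Z)\| .
\]
We call $Z$ \emph{admissible} if
\begin{equation}\label{adm}
\|Z\|_{W^{5,2}}\le C\ep^{-1/2},\qquad \|f\|_{W^{3,2}}\le C\ep^{-1/2}(1+m)\qquad\text{on }[0,T].
\end{equation}

\begin{Proposition}\label{P1}
If $c_0$ is small and (\ref{H3}) holds, there are admissible $Z=Z_\ep$ with $Z(0)=\PP_{K_\ep}Z_{0,\ep}$ and
\[
\ep^{1/2}\sup_{[0,T]}m+\int_0^T(m^2+\sigma)\,dt\to0 .
\]
\end{Proposition}

The proof occupies the rest of this section.

\subsection{Dispersive estimates}

We use the following facts about $R(\omega)=(-\Delta_N-\omega^2)^{-1}$, ${\rm Im}\,\omega>0$. For $\chi\in C_c^\infty(\mathbb R^3)$, the operator $\chi R(\omega)\chi$ extends holomorphically to a neighbourhood of the real axis, including $\omega=0$ as the dimension is three \cite{LP,Va}. Moreover,
\[
\|\chi R(\omega)\chi\|_{L^2\to L^2}\le M(K)\qquad\text{for real }|\omega|\le K .
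\]
For every $\Omega$ one may take $M(K)=Ce^{CK}$, by the theorem of Burq \cite{Bu1}; see also \cite{Vo}. For non-trapping $\Omega$ one may take $M$ constant \cite{MS,Va}. We assume $M\ge1$.

By Stone's formula, the spectral measure of $\Lambda$ has the density $E'(\omega)=\frac{\omega}{i\pi}(R(\omega)-R(-\omega))$. Using holomorphy near zero, we get
\begin{equation}\label{spec}
\|\chi E'(\omega)\chi\|_{L^2\to L^2}\le C\omega^2M(K)\qquad\text{for }0<\omega\le K .
\end{equation}
Let $\mathcal U(\tau)$ be the group of the system $\partial_\tau\vp+c^2\Div\vW=0$, $\partial_\tau\vW+\nabla\vp=0$ in $\HH$. It preserves the energy $c^{-2}\|\vp\|^2+\|\vW\|^2$.

\begin{Lemma}\label{L1}
If $2<q<4$, $K\ge1$ and $Z\in\HH_K$, then
\[
\big\|\,|\mathcal U(\cdot)Z|_*\big\|_{L^q(\mathbb R)}\le C_qK^6M(K)\|Z\| .
\]
\end{Lemma}

\noindent\emph{Proof.} We follow the cut-off argument of Smith and Sogge \cite{SS} and Burq \cite{Bu2}. It suffices to estimate $\nabla_{\tau,x}u$ for $u=\Lambda^{-1}e^{i\tau\Lambda}g$, where $g$ has spectrum in $[0,K]$. By density, we may assume that this spectrum stays away from zero.

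Kato's smoothing theorem \cite{Ka} and (\ref{spec}) give
\[
\int_{\mathbb R}\|\chi u\|^2d\tau\le C\sup_{0<\omega\le K}\omega^{-2}\|\chi E'(\omega)\chi\|\,\|g\|^2\le CM(K)\|g\|^2 .
\]
Fix a ball $B$ containing the obstacle in its interior. Apply this bound to $\Lambda^jg$, $j\le6$, and use elliptic regularity. We find that
\[
\|u\|_{L^2(\mathbb R;W^{5,2}(\Omega\cap B))}+\|\partial_\tau u\|_{L^2(\mathbb R;W^{4,2}(\Omega\cap B))}\le CK^6M(K)\|g\| .
\]
The same norms with $L^\infty(\mathbb R)$ in place of $L^2(\mathbb R)$ are controlled by (\ref{bern}) and $\|u\|_6\le C\|\nabla u\|$. This settles $\chi_0u$, where $\chi_0\in C_c^\infty(B)$ equals one near the obstacle.

The function $(1-\chi_0)u$ solves the wave equation in $\mathbb R^3$. Its initial space-time gradient is bounded in $W^{4,2}$ by $CK^4\|g\|$. Its source $[\Delta,\chi_0]u$ is supported in $B$ and has just been estimated in $L^2(\mathbb R;W^{4,2})$. In $\mathbb R^3$, the Strichartz estimates \cite{KT} with Sobolev's embedding, and the local energy estimate, give
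\[
\|e^{i\tau|D|}h\|_{L^qL^\infty}\le C\|h\|_{W^{2,2}},\qquad
\|\jx^{-1}e^{i\tau|D|}h\|_{L^2L^2\cap L^\infty L^2}\le C\|h\|_{L^2}.
\]
By the dual of the second estimate, $h\mapsto\int e^{-i\tau|D|}h(\tau)\,d\tau$ maps sources in $L^2(\mathbb R;W^{4,2})$ supported in $B$ boundedly into $W^{4,2}$. Since $q>2$, the Christ--Kiselev lemma \cite{CK} yields the required $L^q$ bound for the Duhamel integral. \qed

The damping in $\mathcal L_\ep$ does not increase the energy. On $\HH_K$ it is a bounded operator of norm at most $CK^2$, and we may treat it as a source in Duhamel's formula. Lemma \ref{L1}, the rescaling $\tau=t/\ep$ and H\"older's inequality then show that every $Z\in C^1([0,T];\HH_K)$ satisfies
\begin{equation}\label{lin}
\begin{split}
\tri Z&:=\sup_{[0,T]}\|Z\|_{W^{5,2}}+\ep^{-1/2}\big\|\,|Z|_*\big\|_{L^2(0,T)}\\
&\le C_q\ep^{1/q-1/2}K^8M(K)\big(\|Z(0)\|+\|f\|_{L^1(0,T;L^2)}\big).
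\end{split}
\end{equation}

\subsection{Products of waves far from the obstacle}

Let $L$ be so large that the obstacle lies in $\{|x|<L/4\}$. Put $\chi_L=1-\psi(\cdot/L)$, where $\psi\in C_c^\infty(\{|x|<2\})$ is fixed and equals one for $|x|\le1$. Define
\[
\N_L(Z,Z')=-\Big(\chi_L(\vW\cdot\nabla\vp'+\beta\vp\Div\vW'),\ \frac12\nabla(\chi_L\vW\cdot\vW')\Big)\in\HH .
\]
The definition of $|\cdot|_*$ gives
\begin{equation}\label{bil}
\|\N_L(Z,Z')\|\le C|Z|_*\|Z'\|_{W^{1,2}},\qquad \|(\N-\N_L)(Z,Z)\|\le CL|Z|_*^2 .
\end{equation}

\begin{Lemma}\label{L2}
If $1\le K\le L$ and $Z\in\HH_K$, then for every $N$
\[
\|(1-\PP_{10K})\N_L(Z,Z)\|\le C_NL^{-N}\|Z\|^2 .
\]
\end{Lemma}

\noindent\emph{Proof.} We may assume $\|Z\|=1$. Since $K\le L$ and $N$ is arbitrary, powers of $K$ are harmless. Take an even $\varphi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. Then
\[
\varphi(\omega/K)=\int_{\mathbb R}\check\varphi_K(\tau)\cos(\tau\omega)\,d\tau,\qquad
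\int_{|\tau|\ge L/4}|\check\varphi_K|\,d\tau\le C_NL^{-N}.
\]

Let $h$ be a component of $Z$ or $\nabla Z$, extended by zero. Let $h(\tau)$ be the corresponding component for $(\cos(\tau\Lambda)\vp,\mathcal V\cos(\tau\Lambda)\phi)$. It solves the wave equation in $\Omega$ with data $(h,0)$. Moreover, $\|h(\tau)\|\le CK$ and $h=\int\check\varphi_K(\tau)h(\tau)\,d\tau$. By finite speed of propagation, $h(\tau)=\cos(\tau|D|)h$ for $|x|\ge L$, $|\tau|\le L/4$. Hence $h^\flat=\varphi(|D|/K)h$ satisfies
\[
\|h-h^\flat\|_{L^2(|x|\ge L)}\le C_NL^{-N},\qquad \|h\|_\infty+\|h^\flat\|_{L^\infty(\mathbb R^3)}\le CK^3 .
\]

For two such components, the product $g=\chi_Lh_1h_2$ therefore equals $\chi_Lh_1^\flat h_2^\flat$ up to $O(L^{-N})$ in $L^2$. The Fourier transform of $h_1^\flat h_2^\flat$ is supported in the ball of radius $4K$. That of $\psi(\cdot/L)$ has $L^1$ norm $O(L^{-N})$ outside the unit ball. Thus $g-\varphi(|D|/5K)g=O(L^{-N})$ in $L^2$.

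As $g$ vanishes for $|x|\le L$, we have $\cos(\tau|D|)g=\cos(\tau\Lambda)g$ for $|\tau|\le L/4$. So $|D|$ may be replaced by $\Lambda$, and $g^\sharp=1_{(10K,\infty)}(\Lambda)g$ is $O(L^{-N})$ in $L^2$. This proves the claim for the first component of $\N_L$. For the second one, use
\[
\|(1-\PP_{10K})(0,\nabla g)\|^2=\|\Lambda g^\sharp\|^2\le\|g^\sharp\|\,\|\Delta g\|,
\]
where $\|\Delta g\|$ is bounded by a power of $K$. \qed

\subsection{Construction of the wave}\label{r3}

We can now prove Proposition \ref{P1}. Set
\[
\delta=\tfrac18\big(\tfrac12-\gamma\big),\qquad L=\ep^{-\delta},\qquad \tfrac1q=\tfrac12-\tfrac\delta2,\qquad K_j=10^jK_\ep,
\]
and fix an integer $J$ with $6J\delta\ge1$. Choose $c_0$ so small that $K_J^8M(K_J)\le C\ep^{-\delta/2}$. This is possible for both choices of $K_\ep$ in Theorem \ref{T1}, and it is the only condition on $c_0$. Then $K_J^3\le L$, and on $\HH_{K_J}$ the factor in (\ref{lin}) is at most $C\ep^{-\delta}$.

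Define $Z^j\in C^1([0,T];\HH_{K_j})$, $0\le j\le J$, by $Z^j(0)=\PP_{K_\ep}Z_{0,\ep}$ and
\begin{align*}
(\partial_t+\mathcal L_\ep)Z^0&=\PP_{K_\ep}G,\\
(\partial_t+\mathcal L_\ep)Z^{j+1}&=\PP_{K_\ep}G+\PP_{K_{j+1}}\N_L(Z^j,Z^j).
\end{align*}
We claim that
\begin{equation}\label{iter}
\tri{Z^j}\le C\ep^{-1/2+7\delta},\qquad \tri{Z^j-Z^{j-1}}\le C\ep^{-1/2+7\delta+6j\delta}\quad(j\ge1).
\end{equation}
For $j=0$ this follows from (\ref{lin}). By (\ref{bil}),
\[
\|\N_L(Z,Z')\|_{L^1(0,T;L^2)}\le C\ep^{1/2}\tri Z\,\tri{Z'},
\]
and the case $j=1$ follows. Suppose that (\ref{iter}) holds up to some $j\ge1$. By Lemma \ref{L2}, the source in the equation for $Z^{j+1}-Z^j$ equals $\N_L(Z^j,Z^j)-\N_L(Z^{j-1},Z^{j-1})$, up to an error smaller than any power of $\ep$. Each step therefore gains the factor $\ep^{-\delta}\ep^{1/2}\ep^{-1/2+7\delta}=\ep^{6\delta}$. This proves (\ref{iter}).

Take $Z=Z^J$. Then
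\[
\ep^{1/2}m\le C\ep^{7\delta},\qquad \int_0^Tm^2\,dt\le C\ep^{14\delta},\qquad \tri{Z-Z^{J-1}}\le C\ep^{1/2}.
\]
In particular, $|Z^{J-1}|_*\le m+1$. By (\ref{bern}) and (\ref{bil}),
\[
\|f\|_{W^{3,2}}\le CK_J^3(1+m)\ep^{-1/2+7\delta},
\]
so $Z$ is admissible. Finally,
\begin{align*}
f-G-\N(Z,Z)={}&(\PP_{K_\ep}-1)G+(\PP_{K_J}-1)\N_L(Z^{J-1},Z^{J-1})\\
&+\big[\N_L(Z^{J-1},Z^{J-1})-\N_L(Z,Z)\big]+(\N_L-\N)(Z,Z).
\end{align*}
In $L^1(0,T;L^2)$, the first term tends to zero because $K_\ep\to\infty$, and the second by Lemma \ref{L2}. The third is $O(\ep^{1/2})$, and the fourth is $O(L\ep^{14\delta})=O(\ep^{13\delta})$. \qed

\section{Convergence}\label{c}

\subsection{Test functions}

Let $Z=(\vp,\vW)$ be any admissible wave. We use (\ref{REI}) with
\begin{gather*}
r=\hat\vr(\ep X,\ep Y),\qquad \Theta=\hat\vt(\ep X,\ep Y),\qquad \vU=\vv+\vW,\\
X=F+\vp,\qquad Y=\varsigma+y,\qquad y=-\ep d_0\Div\vW .
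\end{gather*}
The term $y$ is the entropy variation caused by heat conduction within the wave.

By (\ref{adm}), $m\le C\ep^{-1/2}$ and $\|y\|_{W^{4,2}}\le C\ep^{1/2}$. As $F^2\in L^2$, we obtain
\begin{equation}\label{c1}
\begin{gathered}
|r-\br|+|\Theta-\bt|+|\nabla\Theta|\le C\ep(1+m),\\
\|\ep(X^2+Y^2)\|_{L^2\cap L^\infty}\le C\ep^{1/2}(1+m).
\end{gathered}
\end{equation}
Formulas (\ref{inv}) and (\ref{stat}) then give
\begin{equation}\label{c2}
\Big\|\frac{\Theta-\bt}\ep-\theta-\Gamma\vp\Big\|_{L^2\cap L^\infty}
+\Big\|\frac{r-\br_\ep}\ep+\br\alpha\theta-\frac{\br}{c^2}\vp\Big\|_{L^2\cap L^\infty}\le C\ep^{1/2}(1+m).
\end{equation}
Thus $(r,\Theta,\vU)$ is a legitimate test function. By (\ref{b1}), $\|\vt-\Theta\|\le C\ep^{1/2}$.

\begin{Proposition}\label{P2}
Let $a,b>0$ and $\mathfrak r=\sigma+m+\ep^{1/2}$. For a.a. $\tau\in(0,T)$,
\begin{equation}\label{stab}
\E(\tau)\le\E(0)+C\int_0^\tau\Big[(1+m)\E+\mathfrak r\sqrt\E+(1+m^2)\big(\ep^a+\ep^b+\ep^{4/3-a}\E^{5/3}\big)\Big]dt .
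\end{equation}
If $\vt^2\le C\vr$, the term containing $\E^{5/3}$ may be omitted.
\end{Proposition}

The proof is given in Sections \ref{c.2}--\ref{c.5}.

\subsection{Velocity and pressure dependent terms}\label{c.2}

We write $\mathcal O$ for any function $h$ such that $\|h\|\le C\mathfrak r$ and $\|h\|_\infty\le C\ep^{-1}(1+m)$. Splitting into essential and residual parts and using (\ref{coer}), we get for such $h$
\begin{equation}\label{c3}
\int_\Omega\Big(\vr|\vw|+\frac{|\vr-r|}\ep+\frac{|\vt-\Theta|}\ep\Big)|h|\,dx\le C\big(\mathfrak r\sqrt\E+(1+m)\E\big).
\end{equation}
Each of the functions $\vv,\nabla\vv,F,\nabla F,Y,\nabla\varsigma$ is bounded, and is bounded in $L^2+\jx^{-1}L^\infty$. Its product with $Z$ or $\nabla Z$ is therefore $\mathcal O$. So is $f-G-\N(Z,Z)$, by (\ref{adm}).

\emph{Entropy.} The equation for $\vW$ gives
\[
\partial_ty=d_0\Delta\vp-\ep d_0\Div(d_1\nabla\Div\vW+\mathbf f_2).
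\]
The last term is at most $C\ep^{1/2}(1+m)$ in $W^{2,2}$. By (\ref{EB2}),
\begin{equation}\label{c4}
D_tY=\vW\cdot\nabla\varsigma+\partial_ty+\vU\cdot\nabla y=d_0\Delta\vp+\mathcal O .
\end{equation}
This identity and the equation for $\vp$ also show that
\[
|D_t\Theta|\le C\ep(|D_tX|+|D_tY|)\le C(1+m).
\]

\emph{Mass.} Put $\mathcal R=\ep^{-1}(D_tr/r+\Div\vU)$. By Taylor's formula at $(0,0)$, with some constant $\beta'$,
\[
\frac{\hat\vr}{\partial_\xi\hat\vr}=c^2+\ep(\beta X+\beta'Y)+O(\ep^2(X^2+Y^2)),\qquad
\frac{\partial_\zeta\hat\vr}{\partial_\xi\hat\vr}=-c^2\Gamma+O(\ep(1+m)).
\]
We use (\ref{c1}), (\ref{c4}) and the inequalities $\ep^{1/2}m^2\le Cm$, $\ep\|\Delta\vp\|\le C\ep^{1/2}$ to find
\begin{align*}
\frac{\hat\vr}{\partial_\xi\hat\vr}\,\mathcal R
&=D_tX+\frac{\partial_\zeta\hat\vr}{\partial_\xi\hat\vr}D_tY+\frac1\ep\frac{\hat\vr}{\partial_\xi\hat\vr}\Div\vW\\
&=\partial_t\vp+\frac{c^2}\ep\Div\vW-d_2\Delta\vp+\vv\cdot\nabla F+\vW\cdot\nabla\vp+\beta\vp\Div\vW+\mathcal O .
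\end{align*}
The explicit terms form the first component of $f-G-\N(Z,Z)$. Hence $\mathcal R=\mathcal O$.

\emph{Momentum.} By (\ref{gibbs}) and (\ref{c2}),
\[
\frac{\nabla\tilde p}{\ep^2r}-\frac{\nabla F}\ep=\frac{\nabla\vp}\ep-\frac{\Theta-\bt}\ep\nabla Y=\frac{\nabla\vp}\ep-\theta\nabla\varsigma+\mathcal O .
\]
Since $\vW$ is a gradient, (\ref{EB2}) yields
\begin{equation}\label{c5}
\begin{split}
D_t\vU+\frac{\nabla\tilde p}{\ep^2r}-\frac{\nabla F}\ep
&=\partial_t\vW+\frac{\nabla\vp}\ep+\frac12\nabla|\vW|^2-\nabla\tilde\Pi+\mathcal O\\
&=d_1\nabla\Div\vW+\mathcal O .
\end{split}
\end{equation}

Now linearize $p-\tilde p$ and $\vr(s-\tilde s)$ at $(r,\Theta)$. By (\ref{coer}) the errors are $O(\ee)$, on the residual set as well. Since $\partial_\vt p=-\vr^2\partial_\vr s$ and $D_t\tilde s=\ep D_tY$, the last integrand in (\ref{REI}), divided by $\ep^2$, equals
\[
\frac{\vr-r}\ep\,\partial_\vr p(r,\Theta)\,\mathcal R+\frac{\vt-\Theta}\ep\big(rD_tY+\partial_\vt p(r,\Theta)\,\mathcal R\big)+O\Big((1+m)\frac\ee{\ep^2}\Big).
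\]
Together with (\ref{c3})--(\ref{c5}), this turns (\ref{REI}) into
\begin{equation}\label{c6}
[\E]_0^\tau+\int_0^\tau(I_1+I_2)\,dt\le\int_0^\tau\Big(C(1+m)\E+C\mathfrak r\sqrt\E+I_3\Big)dt,
\end{equation}
where
\begin{gather*}
I_1=\int_\Omega\big(\ep^a\mathcal D_1+d_1\vr\vw\cdot\nabla\Div\vW\big),\qquad
I_2=\int_\Omega\Big(\ep^{b-2}\mathcal D_2+d_0r\frac{\vt-\Theta}\ep\Delta\vp\Big),\\
I_3=\frac1{\ep^2}\int_\Omega\vr|s-\tilde s|\,|\vw|\,|\nabla\Theta| .
\end{gather*}

\subsection{Viscous terms}

With $\mathbb G=\nabla\vw-\frac{\vt-\Theta}\Theta\nabla\vU$ we have
\[
\mathcal D_1=\frac\Theta\vt\tS(\vt,\mathbb G):\mathbb G+\tS(\vt,\nabla\vU):\mathbb G .
\]
The first term dominates a multiple of $|\mathbb G_0|^2$. By (\ref{b1}), (\ref{adm}) and the Lipschitz continuity of $\mu$ and $\eta$,
\begin{gather*}
\|\mathbb G-\nabla\vw\|\le C\ep^{1/2}(1+m),\qquad \|\tS(\bt,\nabla\vW)\|\le C\ep^{-1/2},\\
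\|\tS(\vt,\nabla\vU)-\tS(\bt,\nabla\vW)\|\le C(1+m).
\end{gather*}
Therefore, for some $c_1>0$,
\[
\int_\Omega\mathcal D_1\ge c_1\|(\nabla\vw)_0\|^2+\int_\Omega\tS(\bt,\nabla\vW):\nabla\vw-C(1+m)\big(\|\nabla\vw\|+1+m\big).
\]
We integrate by parts, using $\ep^a\Div\tS(\bt,\nabla\vW)=\br d_1\nabla\Div\vW$. As $\partial\Omega$ is compact, the boundary integral contributes at most $C\ep^am\|\vw\|_{W^{1,2}}$ to $I_1$. The volume integral combines with the second term of $I_1$ into
\[
d_1\int_\Omega(\vr-\br)\,\vw\cdot\nabla\Div\vW .
\]
This is also at most $C\ep^am\|\vw\|_{W^{1,2}}$, because $\vr-\br_\ep$ is bounded in $L^2+L^{6/5}$ and $|\br_\ep-\br|\le C\jx^{-1}$. By (\ref{korn}), for some $c_2>0$,
\begin{equation}\label{I1}
I_1\ge\ep^a\big(c_2\|\vw\|_{W^{1,2}}^2-C(1+m^2)-C\E\big).
\end{equation}

\subsection{Heat conducting terms}

Put $\mathbf g=\nabla\log(\vt/\Theta)$, so that $\mathcal D_2=\kappa(\vt)(\Theta|\mathbf g|^2+\nabla\Theta\cdot\mathbf g)$. We have $\|\ep^{-1}\nabla\Theta-\Gamma\nabla\vp\|\le C(1+m)$. By (\ref{b1}), the function $(\kappa(\vt)-\kappa(\bt))/\sqrt{\kappa(\vt)}$ is bounded in $L^2$. Hence
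\[
\ep^{-1}\kappa(\vt)\nabla\Theta=\kappa(\bt)\Gamma\nabla\vp+\sqrt{\kappa(\vt)}\,\mathbf h,\qquad \|\mathbf h\|\le C(1+m).
\]
The function $\log(\vt/\Theta)$ is square integrable outside a set of finite measure. Sobolev's inequality thus gives $\log(\vt/\Theta)\in W^{1,2}$ and $\|\log(\vt/\Theta)\|_6\le C\|\mathbf g\|$. We apply Young's inequality to the term containing $\mathbf h$, and integrate by parts using $\nabla\vp\cdot\vn=0$. For some $c_3>0$ this yields
\[
I_2\ge c_3\ep^{b-2}\|\mathbf g\|^2-C\ep^b(1+m^2)
+\ep^{b-1}\kappa(\bt)\Gamma\int_\Omega\Big[\frac{r(\vt-\Theta)}{\br\,\bt}-\log\frac\vt\Theta\Big]\Delta\vp .
\]
The bracket is bounded in absolute value by
\[
C\ep(1+m)|\vt-\Theta|+C\ee+\big|[\log(\vt/\Theta)]_{\rm res}\big| .
\]
Since $\|\vt-\Theta\|\,\|\Delta\vp\|\le C$, the three contributions are at most $C\ep^b(1+m)$, $C\ep^{b+1}m\E$ and $C\ep^{b-1}m\|\mathbf g\|$. Absorbing the last one, we get
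\begin{equation}\label{I2}
I_2\ge-C\ep^b(1+m^2)-Cm\E .
\end{equation}

\subsection{The convective entropy term}\label{c.5}

The hypotheses on $S$ imply $0\le S(z)\le C(1+[\log(1/z)]^+)$, whence $\vr S(z)^2\le C(\vr+\vt^{3/2})$. By (\ref{coer}),
\[
\vr|s-\tilde s|\le C\sqrt{\vr\ee}+C[\vt^3]_{\rm res},\qquad \|[\vt^3]_{\rm res}\|_{6/5}\le C(\ep^2\E)^{5/6}.
\]
Using (\ref{c1}), we obtain
\begin{align*}
I_3&\le C(1+m)\E+C(1+m)\ep^{2/3}\E^{5/6}\|\vw\|_6\\
&\le C(1+m)\E+c_2\ep^a\|\vw\|_{W^{1,2}}^2+C(1+m^2)\ep^{4/3-a}\E^{5/3}.
\end{align*}
If $\vt^2\le C\vr$, then $[\vt^3]_{\rm res}\le C\sqrt{\vr\ee}$, and simply $I_3\le C(1+m)\E$. Inserting these bounds, (\ref{I1}) and (\ref{I2}) in (\ref{c6}) proves Proposition \ref{P2}. \qed

\subsection{Proof of Theorem \ref{T1}}

We first record two consequences of (\ref{c1}), (\ref{c2}) and (\ref{coer}), valid for any admissible wave. The first is
\begin{equation}\label{init}
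\E(0)\to0\qquad\text{if (\ref{H2}) holds and }\ \|Z(0)-Z_{0,\ep}\|+\ep^{1/2}m(0)\to0 .
\end{equation}
The second is
\begin{equation}\label{dist}
\big\|\sqrt{\vr/\br}\,\vu-\vv-\vW\big\|+\Big\|\frac{\vt-\bt}\ep-\theta-\Gamma\vp\Big\|\le C\sqrt\E+C\ep^{1/2}(1+m).
\end{equation}
For the velocity, we have used $|\sqrt\vr-\sqrt r|^2\le C\ee$, which gives
\[
\|(\sqrt\vr-\sqrt{\br})\vU\|\le C\ep\sqrt\E\,\|\vU\|_\infty+C\ep(1+m)\|\vU\| .
\]

Take $Z$ from Proposition \ref{P1}, and let $\Psi(\tau)$ be the right-hand side of (\ref{stab}). It is absolutely continuous and dominates $\E$, and $\Psi(0)\to0$ by (\ref{init}). Under either assumption on $a$, as long as $\Psi\le1$ we have
\[
\Psi'\le C(1+m^2)\Psi+C\mathfrak r+C(1+m^2)(\ep^a+\ep^b).
\]
The last two terms tend to zero in $L^1(0,T)$, and $\int_0^Tm^2\,dt\to0$. Gronwall's lemma gives $\E\to0$ in $L^\infty(0,T)$. Now (\ref{dist}) proves the first two limits in (\ref{m1}), and (\ref{coer}), (\ref{c2}) prove the third. The remaining assertions of the first part follow, since $\vH[\vW]=0$ and $m\to0$ in $L^2(0,T)$.

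Suppose finally that $Z_{0,\ep}\to Z_0$ in $L^2$. We take $\gamma=0$, so that $\delta=1/16$, and $K_\ep=c_0\log(1/\ep)$. By (\ref{iter}), the quadratic source in the equation for $Z$ is $O(\ep^{3/8})$ in $L^1(0,T;L^2)$. Thus $Z$ is bounded in $L^\infty(0,T;L^2)$. Together with (\ref{m1}), this gives the weak-(*) limits and the bound on the density.

As $(d_1+d_2)K_J^2\to0$, we also have, uniformly on $[0,T]$,
\[
Z(t)=\mathcal U(t/\ep)\Big[Z_0+\int_0^t\mathcal U(-t'/\ep)G(t')\,dt'\Big]+o(1)\qquad\text{in }L^2(\Omega).
\]
The integral tends to zero uniformly in $t$. This follows by direct integration for step functions $G$ with spectrum away from zero, and then by density. If $Z_0\in\HH_K$, the function $\tau\mapsto|\mathcal U(\tau)Z_0|_*$ is Lipschitz and lies in $L^q(\mathbb R)$ by Lemma \ref{L1}, so it vanishes at infinity. By density, $\mathcal U(\tau)Z_0\to0$ in $L^2_{\rm loc}(\overline\Omega)$ as $\tau\to\infty$ for every $Z_0\in\HH$. Hence $Z\to0$ in $L^\infty_{\rm loc}((0,T];L^2_{\rm loc}(\overline\Omega))$, which completes the proof. \qed

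\section{Optimality}\label{o}

In both examples the data are given by (\ref{split}) with $\vu_{0,\ep}=\vv_0$, $\theta_{0,\ep}=\theta_0$ and a suitable $\vp_{0,\ep}$. We apply Proposition \ref{P2} to the solution $Z=(\vp,\mathcal V\phi)$ of $\partial_tZ+\mathcal L_\ep Z=0$, that is,
\begin{equation}\label{ode}
\partial_t\vp=\frac{c^2}\ep\Lambda\phi-d_2\Lambda^2\vp,\qquad
\partial_t\phi=-\frac1\ep\Lambda\vp-d_1\Lambda^2\phi,
\end{equation}
with $(\vp,\phi)(0)=(\vp_{0,\ep},0)$.

\subsection{The amplitude}

We build a long train of incoming waves. Take a real $g\in C_c^\infty(\Omega)$, $g\ne0$. The function $\mathsf n(\omega)=\langle E'(\omega)g,g\rangle$ is continuous, and its integral is $\|g\|^2$. After multiplying $g$ by a constant, we may thus fix $\omega_0>0$ with $0<\mathsf n(\omega_0)<\lambda^2$. Put
\[
\vp_{0,\ep}=\frac1\ep1_{[\omega_0,\omega_0+\ep]}(\Lambda)g=\frac1\ep\int_{\omega_0}^{\omega_0+\ep}E'(\omega)g\,d\omega .
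\]
Then $\ep\|\vp_{0,\ep}\|^2\to\mathsf n(\omega_0)$, so the data have the size and frequency required in Theorem \ref{T2}(i).

By (\ref{ode}), $\vp(t)=\mathsf a(t,\Lambda)\vp_{0,\ep}$ and $\phi(t)=\mathsf b(t,\Lambda)\vp_{0,\ep}$. For $\omega\in[\omega_0,\omega_0+\ep]$, the multipliers satisfy
\[
\mathsf a(t,\omega)=\cos(c\omega_0t/\ep)+O(t),\qquad \mathsf b(t,\omega)=-c^{-1}\sin(c\omega_0t/\ep)+O(t).
\]
The functions $R(\pm\omega)g$ are smooth up to the boundary. Far from the obstacle they are convolutions of $e^{\pm i\omega|x|}/(4\pi|x|)$ with smooth compactly supported functions. Hence $|\nabla^jE'(\omega)g|\le C\jx^{-1}$ for $j\le3$, uniformly for $\omega$ near $\omega_0$. It follows that $|\nabla^jZ|\le C\jx^{-1}$ for $j\le2$.

Therefore (\ref{H1}) holds, $Z$ is admissible, and $m+\sigma\le C$. By (\ref{stab}) and (\ref{init}),
\[
\E(\tau)\le o(1)+C\int_0^\tau\big(\sqrt\E+\E^{5/3}\big)dt .
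\]
So $\E(t)\le Ct^2+o(1)$ on an interval $[0,t_0]$ independent of $\ep$. As $\langle\vW,\nabla g\rangle=\langle\phi,\Lambda g\rangle$, estimate (\ref{dist}) gives on this interval
\begin{align*}
\Big\langle\frac{\vt-\bt}\ep-\theta,\,g\Big\rangle&=\Gamma\mathsf n(\omega_0)\cos(c\omega_0t/\ep)+O(t)+o(1),\\
\big\langle\sqrt{\vr/\br}\,\vu-\vv,\,\nabla g\big\rangle&=-\frac{\omega_0}c\,\mathsf n(\omega_0)\sin(c\omega_0t/\ep)+O(t)+o(1).
\end{align*}
For a small fixed $t_1>0$, neither expression tends to zero in $L^2(0,t_1)$. This proves Theorem \ref{T2}(i). \qed

\subsection{The frequency}\label{o2}

It is classical that trapped rays obstruct the decay of local energy; see Ralston \cite{Ra}. We use whispering gallery modes. Let $\Omega$ contain the zone
\[
\mathcal A=\{1<|x|<2,\ |x_3|<|x|/2\},
\]
with the two spherical faces of $\mathcal A$ lying on $\partial\Omega$. For instance, remove from $\mathbb R^3$ the closed unit ball and a smooth solid ring in $\{|x|\ge2\}$ whose boundary contains the outer face.

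For $\ell\in\mathbb N$, let $(\omega^2,h_\ell)$ be the first Neumann eigenpair of
\[
h\mapsto-z^{-2}(z^2h')'+\ell(\ell+1)z^{-2}h\qquad\text{on }(1,2).
\]
Then $\ell(\ell+1)/4\le\omega^2\le\ell(\ell+1)$. Take $\chi_1\in C_c^\infty(-1/2,1/2)$ equal to one near zero. Define
\[
\psi_\ell=C_\ell\,h_\ell(|x|)\,\chi_1\Big(\frac{x_3}{|x|}\Big)\,{\rm Re}\Big(\frac{x_1+ix_2}{|x|}\Big)^\ell\ \text{ in }\mathcal A,\qquad \psi_\ell=0\ \text{ in }\Omega\setminus\mathcal A,
\]
with $C_\ell$ such that $\|\psi_\ell\|=1$. This function belongs to the domain of $\Delta_N$. Its last factor is a spherical harmonic of degree $\ell$. That harmonic has $L^2(S^2)$ norm comparable to $\ell^{-1/4}$, and it is exponentially small, together with its gradient, where $\chi_1\ne1$. Hence, for some $c_4>0$,
\[
\|(\Lambda-\omega)\psi_\ell\|\le\omega^{-1}\|(\Delta_N+\omega^2)\psi_\ell\|\le Ce^{-c_4\ell}.
\]
Choose $\ell$ comparable to $\log(1/\ep)$ so that the right-hand side is at most $\ep^2$, and put
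\[
\vp_{0,\ep}=\omega^6\,1_{[0,2\omega]}(\Lambda)\psi_\ell .
\]
These data satisfy (\ref{H1}) and the conditions of Theorem \ref{T2}(ii), and $Z$ is admissible. Since $(d_1+d_2)\omega^2\to0$, system (\ref{ode}) gives, uniformly on $[0,T]$,
\begin{equation}\label{quasi}
\omega^{-6}Z(t)=\Big(\cos(c\omega t/\ep)\,\psi_\ell,\ -\frac{\sin(c\omega t/\ep)}{c\,\omega}\nabla\psi_\ell\Big)+o(1)\qquad\text{in }L^2(\Omega),
\end{equation}
where $\|\nabla\psi_\ell\|/\omega\to1$.

By (\ref{bern}), $m\le C\omega^{10}$ and $\sigma\le C\omega^{15}$. Recall that $a<4/3$. As long as the right-hand side of (\ref{stab}) is at most $\omega^{12}$, its integrand is therefore at most $C\omega^{22}$. By (\ref{init}) and continuity of that right-hand side,
\[
\E\le C\omega^{11}=o(\omega^{12})\qquad\text{on }[0,\omega^{-11}].
\]
This interval contains a number of periods of (\ref{quasi}) that tends to infinity. By (\ref{dist}), the squared norms of both $\sqrt{\vr/\br}\,\vu-\vv$ and $(\vt-\bt)/\ep-\theta$ in $L^2((0,\omega^{-11})\times\mathcal A)$ are bounded below by a positive multiple of $\omega^{12}\omega^{-11}=\omega$. They thus tend to infinity, which proves Theorem \ref{T2}(ii). \qed

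\end{document}
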